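\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\bH}{\mathbb H}

\begin{document}

\title[Liquid crystals on surfaces]
{Well-posedness and Global Attractors for Liquid crystals on
Surfaces from a single Energy Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Shkoller's theorem that the Navier-Stokes
Ginzburg-Landau model of nematic liquid crystals on a compact Riemannian
surface, with or without boundary, is globally well-posed and has a compact
global attractor. The proof rests on one contraction argument and one energy
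inequality. We obtain regularity by rescaling time and compactness from the
continuity of the flow, so no higher-order a priori estimate is needed.
Finally, we show that the original statement requires three provisos,
concerning Killing fields, the length of the director, and compatibility at
the boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{Intro}

In a nematic liquid crystal, rod-like molecules flow freely but tend to line
up with their neighbors. The continuum theory of Ericksen \cite{E} and Leslie
\cite{L} therefore has two unknowns, a velocity $u$ and a director $d$. This
paper concerns the simplified model of Lin \cite{Lin} and Lin and Liu
\cite{LL}, in the Riemannian form given to it by Shkoller \cite{S}.

Throughout, $(M,g)$ is a smooth, compact, connected surface whose boundary
$\partial M$ is smooth or empty. The vector fields $u$ and $d$ satisfy
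\begin{subequations}\label{lc}
\begin{gather}
u_t+\nabla_uu=-\grad p+\nu\Div\Def u-\lambda\Div(\nabla d^T\cdot\nabla d),
\qquad \operatorname{div}u=0, \label{lc.a}\\
d_t+\nabla_ud=\gamma\bigl(\hat\Delta d-f(d)\bigr), \label{lc.b}\\
u=0,\quad d=h\quad\text{on }\partial M,\qquad (u,d)|_{t=0}=(u_0,d_0).
\end{gather}
\end{subequations}
Here $\Def u=\frac12(\nabla u+\nabla u^T)$, $\hat\Delta=-\nabla^*\nabla$, and
$\nabla d^T\cdot\nabla d$ is the symmetric tensor
$(V,V')\mapsto g(\nabla_Vd,\nabla_{V'}d)$. The nonlinearity
$f(d)=\epsilon^{-2}(|d|^2-1)d$ is the gradient of
$F(d)=\frac1{4\epsilon^2}(|d|^2-1)^2$, and $\nu,\lambda,\gamma,\epsilon$ are
positive constants. The boundary value $h$ is a unit vector field along
$\partial M$ of class $H^{5/2}$.

The main theorem of \cite{S} (Theorems 3 and 4 of the January 2001 arXiv
version, to which all our comparisons refer) says that (\ref{lc}) has global
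regular solutions and a compact global attractor. Its proof combines a local
theory with the maximum principle and the basic energy law, then uses the
higher-order energy law of \cite{LL} and the uniform Gronwall lemma, and ends
with $H^s$ energy estimates on closed surfaces and estimates for $(u_t,d_t)$
on surfaces with boundary. Grasselli and Wu \cite{GW} climb a similar ladder
of estimates for a model with kinematic transport on the torus; see also
Bosia \cite{B} for planar domains. We shall need only the lowest of these
estimates.

\medskip\noindent
{\bf Results.} In Section \ref{sec_local}, we solve (\ref{lc}) by a
contraction directly in the energy space $L^2\times H^1$ (Theorem
\ref{thm1}). The fixed point depends smoothly on the data and on the unit of
time. This makes the flow a smooth map into spaces of regular fields for
$t>0$ (Lemma \ref{smooth}).

In Section \ref{sec_energy}, we prove the energy inequality (Proposition
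\ref{prop1}). We give the potential $F$ a larger weight than it has in the
physical energy. The resulting extra dissipation absorbs the curvature term,
so the maximum principle is not needed for this purpose.

In Section \ref{sec_global}, we deduce global existence. The energy
inequality also forces every orbit eventually to visit a fixed ball of
$H^1\times H^2$ in each unit interval of time. This ball is compact in the
energy space, and its image under the flow for times in $[0,1]$ is a compact
absorbing set. The main theorem follows, as Theorem \ref{thm2} for closed
surfaces and Theorem \ref{thm3} for surfaces with boundary.

Our statements contain those of \cite{S}, and allow all finite-energy data,
subject to three provisos. Without any one of them the assertion in \cite{S}
is false, as we show in Theorem \ref{thm3} and Section \ref{sec_remarks}.
\begin{enumerate}
\item If $M$ is closed and has nonzero Killing fields, as the round sphere
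does, the conserved Killing component of $u$ must be restricted to a bounded
set for a compact attractor to exist.
\item The flow preserves the constraint $|d|^2\le\delta$, $\delta>0$, only
when $\delta\ge1$.
\item If $\partial M\ne\emptyset$, an $H^3$ bound for $d$ down to $t=0$
requires $\hat\Delta d_0=0$ on $\partial M$. This is used tacitly in
\cite{S}, in the form $d_t(0)\in H^1_0$.
\end{enumerate}
We do not discuss the higher-dimensional and Lagrangian averaged systems
that are also considered in \cite{S}.

The tools we combine are known. That (\ref{lc}) is semilinear parabolic when
$d$ is given one more derivative than $u$ was observed in \cite{S}.
Well-posedness in the energy class for the two-dimensional Navier-Stokes
equations goes back to Ladyzhenskaya and to Lions and Prodi \cite{LP};
abstract local existence and continuation theorems of the kind we prove
below appear in Pr\"uss, Simonett and Wilke \cite{PSW} and Agresti and Veraar
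\cite{AV}. Rescaling time is the parameter trick of Angenent \cite{An}, which
Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS} used for the unpenalized
liquid crystal flow. Selecting a regular instant from a time-integrated bound
is a familiar parabolic device. For the role of Killing fields in the
Navier-Stokes equations, see \cite{ST,SSW}.

\bigskip\noindent
{\bf Notation and Linear Facts.}
We write $|\cdot|$ for pointwise norms, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. The
Sobolev space of vector or tensor fields is $H^s$, and
$\bH^s=H^s\times H^{s+1}$. The subscripts in $H^s_h$ and $H^1_0$ prescribe the
trace, and are void if $\partial M=\emptyset$. The set $H^s(M,B^\delta)$
consists of the $d\in H^s$ with $|d|^2\le\delta$. Let $W^0$ be the $L^2$
closure of the smooth divergence-free fields supported in the interior of $M$,
and let $P$ be the orthogonal projection onto $W^0$. For $s\ge1$ we put
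$W^s=W^0\cap H^1_0\cap H^s$; if $M$ is closed, $W^s=W^0\cap H^s$ for all
$s\ge0$. The constants $c,C>0$ do not depend on the initial data.

On $W^1$ we have $2\|\Def u\|^2=\|\nabla u\|^2-\int_M\operatorname{Ric}(u,u)$.
Hence the operators
$$A_1=I-\nu P\Div\Def\ \text{ in }W^0,\qquad
A_2=I-\gamma\hat\Delta\ \text{ in }L^2,$$
with form domains $W^1$ and $H^1_0$, are self-adjoint, at least $I$, and have
compact inverses. We use the classical linear elliptic theory \cite{ADN},
\cite[Chapters 5 and 17]{T}: for integers $k\ge0$, the maps
\begin{equation}\label{elliptic}
P:H^k\to H^k,\qquad A_1^{-1}:W^0\cap H^k\to H^{k+2},\qquad
A_2^{-1}:H^k\to H^{k+2}
\end{equation}
are bounded. Set $A=\operatorname{diag}(A_1,A_2)$ and, for real $s$,
$$X^s=D(A_1^{s/2})\times D(A_2^{(s+1)/2}),\qquad
\|(u,b)\|_s^2=\|A_1^{s/2}u\|^2+\|A_2^{(s+1)/2}b\|^2,$$
where negative powers are handled by completion. These spaces form a complex
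interpolation scale with compact inclusions, and $A:X^{s+2}\to X^s$ is an
isomorphism. By (\ref{elliptic}) and interpolation, $X^s\subset\bH^s$ for
$s\ge0$, and $X^s=W^s\times H^{s+1}$ if $M$ is closed. In all cases
\begin{gather*}
X^{-1}=(W^1)'\times L^2,\qquad X^0=W^0\times H^1_0,\qquad
X^1=W^1\times(H^2\cap H^1_0),\\
X^2=W^2\times\{b\in H^3\ |\ b=\hat\Delta b=0\text{ on }\partial M\}.
\end{gather*}

In two dimensions, $H^{1/2}\subset L^4$ and $H^1\subset L^6$, and for $s>1$ the
space $H^s$ is an algebra of continuous fields. Finally, a multilinear map
that is bounded at two endpoints is bounded between the corresponding complex
interpolation spaces \cite[Theorem 4.4.1]{BL}. By a {\it polynomial} we mean
a constant plus finitely many bounded multilinear maps evaluated on the
diagonal; polynomials are $C^\infty$.

\section{Local Well-posedness}
\label{sec_local}

Let $\psi\in H^3$ solve $\hat\Delta\psi=0$ with $\psi=h$ on $\partial M$, and
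take $\psi=0$ if $M$ is closed. If $h$ is smooth, so is $\psi$. We identify
$(u,d)$ with $x=(u,b)$, where $b=d-\psi$, and thereby $W^0\times H^1_h$ with
$X^0$. Applying $P$ to (\ref{lc.a}) turns (\ref{lc}) into
\begin{equation}\label{evol}
\begin{gathered}
x_t+Ax=N(x),\qquad x(0)=x_0,\\
N(x)=x-\bigl(P\Div(u\otimes u+\lambda\nabla d^T\cdot\nabla d),\
\nabla_ud+\gamma f(d)\bigr).
\end{gathered}
\end{equation}
For a tensor $\sigma\in L^2$, $P\Div\sigma$ denotes the functional
$v\mapsto-\langle\sigma,\nabla v\rangle$ on $W^1$. The pressure is recovered
from the part of (\ref{lc.a}) orthogonal to $W^0$. A {\it solution} on
$[0,T]$ is an $x\in L^\infty(0,T;X^0)\cap L^2(0,T;X^1)$ satisfying (\ref{evol})
in $X^{-1}$.

Call $s$ {\it admissible} if $s\ge0$ and, when $\partial M\ne\emptyset$,
$s\le1$.

\begin{lemma}\label{map}
We have $N(x)=Q(x,x)+G(x)$ where, for every admissible $s$, the map
$Q:X^{s+1/2}\times X^{s+1/2}\to X^{s-1}$ is bounded and bilinear, and
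$G:X^s\to X^{s-1}$ is a cubic polynomial.
\end{lemma}
\begin{proof}
Put
$$Q(x,\bar x)=-\bigl(P\Div(u\otimes\bar u+\lambda\nabla b^T\cdot\nabla\bar b),\
\nabla_u\bar b\bigr).$$
Apart from $x$ itself, what remains in $G$ is $f(\psi+b)$ and the terms with
a factor $\nabla\psi\in H^2$, which are affine in $x$. For $s=0$ the claim
follows from $H^{1/2}\subset L^4$, $H^1\subset L^6$ and $H^2\subset L^\infty$.
For integers $s\ge1$ it follows from (\ref{elliptic}), because $H^{s+1/2}$ and
$H^{s+1}$ are algebras and multiplication by $\nabla\psi$ preserves $H^s$. If
$\partial M\ne\emptyset$ and $s=1$, we must also check that the second
components have zero trace. Each term contains a factor $u$ or $b$, except
for $f(\psi)$, which vanishes on $\partial M$ since $|h|=1$. Interpolation
gives the other values of $s$.
\end{proof}

Fix an admissible $s$, and let
$$Y=Y^s_T=C([0,T];X^s)\cap L^2(0,T;X^{s+1}),$$
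normed by the larger of the two norms. For $y\in X^s$ and
$\phi\in L^2(0,T;X^{s-1})$, expansion in eigenvectors shows that the problem
$x_t+Ax=\phi$, $x(0)=y$ has the unique solution
$$x=e^{-tA}y+\Lambda\phi\in Y,\qquad
\Lambda\phi(t)=\int_0^te^{-(t-r)A}\phi(r)\,dr,$$
and that $\frac d{dt}\|x\|_s^2+\|x\|_{s+1}^2\le\|\phi\|_{s-1}^2$. Thus
\begin{equation}\label{linear}
\|e^{-tA}y\|_Y\le\|y\|_s,\qquad
\|\Lambda\phi\|_Y\le\|\phi\|_{L^2(0,T;X^{s-1})}.
\end{equation}
Since $\|x\|_{s+1/2}^2\le\|x\|_s\|x\|_{s+1}$, we have
$\|x\|_{L^4(0,T;X^{s+1/2})}\le\|x\|_Y$. By Lemma \ref{map}, $N$ is therefore a
polynomial from $Y$ to $L^2(0,T;X^{s-1})$. The same bounds give
$N(x)\in L^2(0,T;X^{-1})$ for every solution $x$, so the solutions are
exactly the fixed points of $x\mapsto e^{-tA}x_0+\Lambda N(x)$ in $Y^0_T$.

H\"older's inequality in time bounds the norm of $\Lambda DN(x):Y\to Y$ by
$$\kappa_T(x)=C_0\bigl(\|x\|_{L^4(0,T;X^{s+1/2})}+T^{1/2}(1+\|x\|_Y)^2\bigr),$$
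with $C_0\ge1$ independent of $T$. As $\kappa_T$ is convex,
\begin{equation}\label{lip}
\|\Lambda N(x)-\Lambda N(\bar x)\|_Y\le
\max\{\kappa_T(x),\kappa_T(\bar x)\}\,\|x-\bar x\|_Y.
\end{equation}
For a fixed $x$, both $\kappa_T(x)$ and $\|\Lambda N(x)\|_Y$ tend to zero as
$T\to0$.

\begin{thm}\label{thm1}
Solutions of (\ref{evol}) are unique. If $s$ is admissible and $x_0\in X^s$,
there are $T>0$ and an open neighborhood $U$ of $x_0$ in $X^s$ such that each
$y\in U$ is the initial value of a solution $S(\cdot)y\in Y^s_T$. The maps
$$U\ni y\mapsto S(\cdot)y\in Y^s_T,\qquad
(0,T)\times U\ni(t,y)\mapsto S(t)y\in X^{s+1}$$
are $C^\infty$.
\end{thm}
\begin{proof}
By (\ref{lip}) with $s=0$, two solutions that agree at some time agree for a
short time afterwards. Uniqueness follows by continuity.

Let $z=e^{-tA}x_0$ and $r_0=1/(4C_0)$. For small $T$ we have
$\|\Lambda N(z)\|_Y\le r_0/2$, and $\kappa_T\le1/2$ on the ball
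$\|x-z\|_Y\le r_0$. Then $x\mapsto z+\Lambda N(x)$ is a contraction of this
ball. Let $x$ be its fixed point.

Now consider the polynomial $\Phi:Y\times\mathbb R\times X^s\to Y$,
$$\Phi(w,\theta,y)=w-e^{-tA}y-\Lambda\bigl[\theta N(w)+(1-\theta)Aw\bigr].$$
It vanishes at $(x,1,x_0)$, where its $w$-derivative $I-\Lambda DN(x)$ is
invertible because $\kappa_T(x)\le1/2$. The implicit function theorem gives a
$C^\infty$ family of zeros $w^{\theta,y}\in Y$, for $\theta$ near $1$ and $y$
in a neighborhood $U$ of $x_0$. The equation $\Phi=0$ says that
$w_t=\theta(N(w)-Aw)$ and $w(0)=y$. Hence $S(\cdot)y=w^{1,y}$ is a solution,
and $w^{\theta,y}(t)=S(\theta t)y$ by uniqueness. For $0<\tau<T$ and $\theta$
near $1$, it follows that
$$\int_0^{\theta\tau}S(r)y\,dr=\theta\int_0^\tau w^{\theta,y}(r)\,dr.$$
The right side is a $C^\infty$ function of $(\theta,y)$ with values in
$X^{s+1}$. So $(t,y)\mapsto\int_0^tS(r)y\,dr$ is $C^\infty$ from
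$(0,T)\times U$ to $X^{s+1}$, and so is its $t$-derivative $S(t)y$.
\end{proof}

From now on, $Z$ denotes $X^2$ or, if $M$ is closed or $h$ is smooth, any of
the spaces $X^2\cap\bH^k$ with integer $k\ge2$.

\begin{lemma}\label{smooth}
Suppose that the solution with initial value $x_0\in X^0$ exists on
$[0,t_1]$, $t_1>0$. Then $S(t)y$ is defined for $(t,y)$ near $(t_1,x_0)$ in
$\mathbb R\times X^0$, and is a $C^\infty$ function of $(t,y)$ with values in
$Z$.
\end{lemma}
\begin{proof}
Cover the compact set $\{S(t)x_0\ |\ 0\le t\le t_1\}\subset X^0$ by finitely
many neighborhoods $U$ from Theorem \ref{thm1}, and choose $m$ so that $t_1/m$
is less than all the associated times $T$. Near $(t_1,x_0)$, the function
$x=S(t)y=S(t/m)^my$ is a composition of smooth maps, and so is smooth with
values in $X^1$.

If $x$ is smooth with values in some space, then so is $x_t$. We may
therefore iterate the identity
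\begin{equation}\label{boot}
x=A^{-1}\bigl(N(x)-x_t\bigr).
\end{equation}
By Lemma \ref{map}, $N$ is a polynomial from $X^1$ to $X^{-1/2}$ and from
$X^{3/2}$ to $X^0$. So $x$ is smooth with values in $X^{3/2}$, and then in
$X^2$. If $\psi$ is smooth and $k\ge2$, then $N$ is a polynomial from
$X^2\cap\bH^k$ to $X^0\cap\bH^{k-1}$, since $H^k$ is an algebra. By
(\ref{elliptic}), the identity (\ref{boot}) raises $k$ to $k+1$.
\end{proof}

\section{The Energy Law}
\label{sec_energy}

By Lemma \ref{smooth}, every solution is smooth in $t>0$ with values in
$H^2\times H^3$, which justifies the computations of this section.

Let $\cK=\{k\in W^1\ |\ \Def k=0\}$ be the space of Killing fields in $W^1$,
and let $\Pi$ be the $L^2$ orthogonal projection onto it. Since
$\cK=\ker(A_1-I)$ and $A_1$ has discrete spectrum, $\cK$ is a
finite-dimensional space of smooth fields, and
\begin{equation}\label{korn}
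\|u\|^2\le C\|\Def u\|^2+\|\Pi u\|^2,\qquad u\in W^1.
\end{equation}

\begin{lemma}\label{killing}
Along any solution $\Pi u$ is constant. If $\partial M\ne\emptyset$, then
$\cK=\{0\}$.
\end{lemma}
\begin{proof}
For $k\in\cK$ the tensor $\nabla k$ is antisymmetric, so
$$\langle u_t,k\rangle=\langle u\otimes u+\lambda\nabla d^T\cdot\nabla d
-\nu\Def u,\nabla k\rangle=0.$$
At a boundary point, $k$ and its tangential derivative vanish. In two
dimensions, antisymmetry then forces $\nabla k=0$ there. For a Killing field
the pair $(k,\nabla k)$ solves a linear homogeneous ordinary differential
equation along every curve, so $k=0$.
\end{proof}

For $\beta>0$, set
$$E=\frac12\|u\|^2+\frac\lambda2\|\nabla d\|^2+\beta\int_MF(d).$$
The physical energy corresponds to $\beta=\lambda$. The function $E\ge0$ is
continuous on $X^0$ and bounded on bounded sets, and $\|x\|_0^2\le C(1+E)$.

\begin{prop}\label{prop1}
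If $\beta$ is fixed large enough, every solution satisfies
\begin{equation}\label{law}
\frac{dE}{dt}+c\bigl(E+\|x\|_1^2\bigr)\le C\bigl(1+\|\Pi u_0\|^2\bigr),
\qquad t>0.
\end{equation}
\end{prop}
\begin{proof}
Pair (\ref{lc.a}) with $u$ and (\ref{lc.b}) with
$-\lambda\hat\Delta d+\beta f(d)$, and add. We have
$\langle\nabla_uu,u\rangle=\langle\nabla_ud,f(d)\rangle=0$, and $d_t=0$ on
$\partial M$. Hence
\begin{equation}\label{identity}
\frac{dE}{dt}+\nu\|\Def u\|^2+\lambda\gamma\|\hat\Delta d\|^2
+\beta\gamma\|f(d)\|^2
=\lambda\mathcal R+(\lambda+\beta)\gamma\langle\hat\Delta d,f(d)\rangle,
\end{equation}
where $\mathcal R=\langle\nabla d^T\cdot\nabla d,\nabla u\rangle
+\langle\nabla_ud,\hat\Delta d\rangle$. Put $J=\|\,|d|\,|\nabla d|\,\|$.

Let $R$ be the curvature tensor and $\{e_i\}$ a local orthonormal frame.
Commuting derivatives gives the pointwise formula
$$g(\nabla(\nabla_ud),\nabla d)=g(\nabla d^T\cdot\nabla d,\nabla u)
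+\tfrac12\nabla_u|\nabla d|^2+\sum_ig(R(e_i,u)d,\nabla_{e_i}d).$$
Since $u=0$ on $\partial M$ and $\operatorname{div}u=0$, the left side
integrates to $-\langle\nabla_ud,\hat\Delta d\rangle$ and the middle term on
the right integrates to zero. Thus
$\mathcal R=-\int_M\sum_ig(R(e_i,u)d,\nabla_{e_i}d)$, and (\ref{korn}) gives
$$\lambda|\mathcal R|\le C\|u\|J\le\frac\nu2\|\Def u\|^2+\|\Pi u\|^2+C_1J^2,$$
with $C_1$ independent of $\beta$. Next, $f(d)=0$ on $\partial M$, so
$$\epsilon^2\langle\hat\Delta d,f(d)\rangle
=-\int_M\Bigl((|d|^2-1)|\nabla d|^2+\tfrac12\bigl|\grad|d|^2\bigr|^2\Bigr)
\le\|\nabla d\|^2-J^2.$$
Fix $\beta>0$ with $\beta\gamma\epsilon^{-2}\ge C_1$. The terms in $J^2$ may
then be dropped from (\ref{identity}). Writing
$D=\|\Def u\|^2+\|\hat\Delta d\|^2+\|d\|_{L^6}^6$ and using
$|f(d)|^2\ge c|d|^6-C$, we obtain
$$\frac{dE}{dt}+cD\le C\bigl(1+\|\Pi u\|^2+\|\nabla d\|^2\bigr).$$
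Now $\|b\|\le C(1+D^{1/6})$ and
$\|\nabla b\|^2=-\langle b,\hat\Delta d\rangle\le\|b\|D^{1/2}$. Hence
$\|\nabla d\|^2\le C(1+D^{2/3})$, and Young's inequality absorbs this term
into $cD$. The same bounds and (\ref{korn}) give
$E+\|x\|_1^2\le C(1+D+\|\Pi u\|^2)$. Since $\Pi u=\Pi u_0$, this proves
(\ref{law}).
\end{proof}

\section{Global Well-posedness and Global Attractors}
\label{sec_global}

A {\it global attractor} for a semigroup $S(t)$ is a compact set $\cA$ with
$S(t)\cA=\cA$ that attracts every bounded set, uniformly as $t\to\infty$. We
use the standard criterion \cite[Theorem I.1.1]{Tem}: if the $S(t)$ are
continuous maps of a complete metric space, and there is a compact set that
contains $S(t)B$ for each bounded $B$ and all large $t$, then a global
attractor exists.

For $\rho\ge0$, let $X^0_\rho=\{x\in X^0\ |\ \|\Pi u\|\le\rho\}$. This closed
set is preserved by the flow, and it is all of $X^0$ when $\cK=\{0\}$.

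\begin{prop}\label{prop2}
Every $x_0\in X^0$ has a global solution, which is bounded in $Z$ for
$t\ge1$. The semigroup $S(t)$ has a global attractor $\cA_\rho$ in $X^0_\rho$.
This set is compact in $Z$, and attracts the bounded subsets of $X^0_\rho$ in
the norm of $Z$.
\end{prop}
\begin{proof}
Suppose that the maximal time of existence $T^*$ is finite. By (\ref{law}),
$x\in L^\infty(0,T^*;X^0)\cap L^2(0,T^*;X^1)$. Then $x$ is a solution on
$[0,T^*]$, so it is continuous up to $T^*$, and Theorem \ref{thm1} extends it.
This contradiction proves global existence. By Theorem \ref{thm1} and Lemma
\ref{smooth}, $S:[0,\infty)\times X^0\to X^0$ and $S(1):X^0\to Z$ are
continuous.

For $x_0\in X^0_\rho$, integration of (\ref{law}) gives
$$E(t)\le e^{-ct}E(0)+C(1+\rho^2),\qquad
\int_t^{t+1}\|x(r)\|_1^2\,dr\le C\bigl(E(t)+1+\rho^2\bigr).$$
So there is an $L=L(\rho)$ such that, for any bounded $B\subset X^0_\rho$, the
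last integral is at most $L^2$ for all $x_0\in B$ and all $t\ge t_B$. At some
time $\tau\in[t,t+1]$ the solution therefore lies in
$$\mathcal B=\{y\in X^0_\rho\ |\ \|y\|_1\le L\},$$
and consequently
$$x(t+1)=S(t+1-\tau)x(\tau)\in K:=S\bigl([0,1]\times\mathcal B\bigr).$$
The set $\mathcal B$ is compact in $X^0$, hence so is $K$. The criterion above
yields $\cA_\rho$.

It remains to apply the continuous map $S(1):X^0\to Z$. Each orbit is
relatively compact in $X^0$, so $x(t)=S(1)x(t-1)$ is bounded in $Z$ for
$t\ge1$. Likewise $\cA_\rho=S(1)\cA_\rho$ is compact in $Z$. Finally, if
$y_n\in B$ and $t_n\to\infty$, a subsequence of $S(t_n-1)y_n$ converges in
$X^0$ to a point of $\cA_\rho$. Along that subsequence, $S(t_n)y_n$ converges
in $Z$ to a point of $\cA_\rho$.
\end{proof}

We can now treat closed surfaces. The attractor of \cite{S} in
$W^{s-1}\times H^s(M,B^\delta)$, $s>1$, is obtained by replacing $s$ with
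$s-1$ below.

\begin{thm}\label{thm2}
Let $\partial M=\emptyset$ and let $s\ge0$ be real. For $u_0\in W^s$ and
$d_0\in H^{s+1}$, the system (\ref{lc}) has a unique solution
$$u\in C([0,\infty);W^s),\qquad d\in C([0,\infty);H^{s+1}).$$
It is bounded in these spaces, depends continuously on the data, and is
$C^\infty$ on $(0,\infty)\times M$. For each $\rho\ge0$, the set $\cA_\rho$ is
the compact global attractor in
$$\{(u,d)\in W^s\times H^{s+1}\ |\ \|\Pi u\|\le\rho\},$$
which is the whole phase space if $M$ has no nonzero Killing field. For
$\delta\ge1$, all of this remains true with $H^{s+1}(M,B^\delta)$ in place of
$H^{s+1}$.
\end{thm}
\begin{proof}
Every $s\ge0$ is admissible, so Theorem \ref{thm1} gives continuity of
$S(t)y$ in $X^s$ near $t=0$. Lemma \ref{smooth} and Proposition \ref{prop2},
with $Z=X^k$ and $k\ge s$ arbitrary, give everything else except the last
sentence.

For that, let $q=|d|^2$. By (\ref{lc.b}),
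\begin{equation}\label{length}
q_t+\nabla_uq-\gamma\Delta q=-2\gamma|\nabla d|^2-2\gamma\epsilon^{-2}(q-1)q.
\end{equation}
Multiply by $w=(q-\delta)_+$ and integrate. For $\delta\ge1$ we have
$(q-1)qw\ge w^2$, so
$$\|w(t)\|\le e^{-2\gamma t/\epsilon^2}\|w(0)\|.$$
Thus the constraint $|d|^2\le\delta$ is preserved. Moreover, $\|w\|$ is bounded
on $\cA_\rho=S(t)\cA_\rho$. Taking $\delta=1$ and $t\to\infty$ shows that
$|d|\le1$ on $\cA_\rho$, so the attractor lies in the smaller phase space.
\end{proof}

When there is a boundary, $s=2$ is not admissible, and we must look
separately at $t=0$.

\begin{thm}\label{thm3}
Let $\partial M\ne\emptyset$. For $(u_0,d_0)\in W^0\times H^1_h$, the system
(\ref{lc}) has a unique global solution. It depends continuously on the data,
and is continuous and bounded in $W^2\times H^3_h$ on $[\tau,\infty)$ for
every $\tau>0$. If $h$ is smooth, it is $C^\infty$ on $(0,\infty)\times M$.
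There is a compact global attractor in $W^0\times H^1_h$, and it attracts in
the norm of $W^2\times H^3$.

If $u_0\in W^2$ and $d_0\in H^3_h$, then
$$u\in L^\infty((0,\infty);W^2)\quad\text{and}\quad
d\in L^\infty((0,\infty);H^3_h)$$
both hold if and only if $\hat\Delta d_0=0$ on $\partial M$. In that case
the solution is continuous on $[0,\infty)$ with values in $W^2\times H^3_h$.
\end{thm}
\begin{proof}
Since $\cK=\{0\}$, the first paragraph is contained in Lemma \ref{smooth} and
Proposition \ref{prop2}. The condition in the second paragraph says that
$x_0\in X^2$. It is necessary: $x(t)$ lies in the closed subspace $X^2$ of
$\bH^2$ for $t>0$, and if it stays bounded there, it converges weakly to $x_0$
as $t\to0$.

Conversely, let $x_0\in X^2$. We need only show that $x\in C([0,T];X^2)$ for
some $T>0$. By Lemma \ref{map}, $v=N(x_0)-Ax_0$ belongs to $X^0$. Regarding
$x_0$ and $v$ as constant functions of time, we have
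$$x-x_0=\Lambda v+\bigl(\Lambda N(x)-\Lambda N(x_0)\bigr),\qquad
\Lambda v(t)=\int_0^te^{-rA}v\,dr.$$
By (\ref{linear}), $\|\Lambda v(t)\|_0\le t\|v\|_0$ and
$\|\Lambda v(t)\|_1\le t^{1/2}\|v\|_0$, so
$\|\Lambda v\|_{Y^0_\tau}\le\tau\|v\|_0$. By (\ref{lip}), the term in
parentheses has $Y^0_\tau$ norm $o(1)\|x-x_0\|_{Y^0_\tau}$ as $\tau\to0$.
Therefore $\|x-x_0\|_{Y^0_\tau}=O(\tau)$, and then
$$x(\tau)=x_0+\Lambda v(\tau)+o(\tau)=x_0+\tau v+o(\tau)\quad\text{in }X^0.$$
Since $y\mapsto S(\cdot)y\in Y^0_T$ is differentiable at $x_0$, the quotients
$$\frac{x(\cdot+\tau)-x}\tau=\frac{S(\cdot)x(\tau)-S(\cdot)x_0}\tau$$
converge in $Y^0_T$. Hence $x_t\in C([0,T];X^0)\cap L^2(0,T;X^1)$, and in
particular $x\in C([0,T];X^1)$. Two applications of (\ref{boot}), as in Lemma
\ref{smooth}, give $x\in C([0,T];X^{3/2})$ and then $x\in C([0,T];X^2)$.
\end{proof}

\section{Concluding remarks}
\label{sec_remarks}

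\noindent
{\bf Killing fields.}
Let $M$ be closed. For $k\in\cK$ we have $\nabla_kk=-\frac12\grad|k|^2$, so
$(u,d)=(k,0)$ is a stationary solution of (\ref{lc}). A global attractor
contains every stationary solution. Together with Theorem \ref{thm2}, this
shows that the whole phase space has a compact global attractor {\it if and
only if} $\cK=\{0\}$. The condition fails on the round sphere and on flat
tori. It holds when $\chi(M)<0$, because the zeros of a nonzero Killing field
on a surface are isolated and have index one. In \cite{S} the difficulty
enters through the use of (\ref{korn}) without its last term.

\medskip\noindent
{\bf The length of the director.}
Let $M$ be closed, $0<\delta<1$, and $m\in M$. Take a unit field near $m$ that
is parallel along the geodesics from $m$, and multiply it by $\sqrt\delta$ and
by a cutoff function. This gives a smooth $d_0$ with $|d_0|^2\le\delta$
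everywhere, $|d_0|^2=\delta$ near $m$, and $\nabla d_0(m)=0$. With $u_0=0$ the
solution is smooth up to $t=0$ by Theorem \ref{thm2}, and (\ref{length}) gives
$$q_t(0,m)=2\gamma\epsilon^{-2}\delta(1-\delta)>0.$$
The solution therefore leaves $H^{s+1}(M,B^\delta)$ at once.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, {\it Estimates near the
boundary for solutions of elliptic partial differential equations satisfying
general boundary conditions II}, Comm. Pure Appl. Math. {\bf 17} (1964),
35--92.

\bibitem{AV} A. Agresti and M. Veraar, {\it The critical variational setting
for stochastic evolution equations}, arXiv:2206.00230.

\bibitem{An} S. Angenent, {\it Nonlinear analytic semiflows}, Proc. Roy. Soc.
Edinburgh Sect. A {\bf 115} (1990), 91--107.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces. An
Introduction}, Springer, 1976.

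\bibitem{B} S. Bosia, {\it Well-posedness and long term behavior of a
simplified Ericksen-Leslie non-autonomous system for nematic liquid crystal
flows}, Commun. Pure Appl. Anal. {\bf 11} (2012), 407--441.

\bibitem{E} J.L. Ericksen, {\it Conservation laws for liquid crystals}, Trans.
Soc. Rheol. {\bf 5} (1961), 23--34.

\bibitem{GW} M. Grasselli and H. Wu, {\it Finite-dimensional global attractor
for a system modeling the 2D nematic liquid crystal flow}, Z. Angew. Math.
Phys. {\bf 62} (2011), 979--992; arXiv:1210.2124.

\bibitem{HNPS} M. Hieber, M. Nesensohn, J. Pr\"uss and K. Schade,
{\it Dynamics of nematic liquid crystal flows: the quasilinear approach},
arXiv:1302.4596.

\bibitem{L} F.M. Leslie, {\it Some constitutive equations for liquid
crystals}, Arch. Rational Mech. Anal. {\bf 28} (1968), 265--283.

\bibitem{Lin} F.H. Lin, {\it Nonlinear theory of defects in nematic liquid
crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math.
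{\bf 42} (1989), 789--814.

\bibitem{LL} F.H. Lin and C. Liu, {\it Nonparabolic dissipative systems
modeling the flow of liquid crystals}, Comm. Pure Appl. Math. {\bf 48} (1995),
501--537.

\bibitem{LP} J.-L. Lions and G. Prodi, {\it Un th\'eor\`eme d'existence et
unicit\'e dans les \'equations de Navier-Stokes en dimension 2}, C. R. Acad.
Sci. Paris {\bf 248} (1959), 3519--3521.

\bibitem{PSW} J. Pr\"uss, G. Simonett and M. Wilke, {\it Critical spaces for
quasilinear parabolic evolution equations and applications}, J. Differential
Equations {\bf 264} (2018), 2028--2074.

\bibitem{ST} M. Samavaki and J. Tuomela, {\it Navier-Stokes equations on
Riemannian manifolds}, arXiv:1812.09015.

\bibitem{SSW} Y. Shao, G. Simonett and M. Wilke, {\it The Navier-Stokes
equations on manifolds with boundary}, arXiv:2311.01221.

\bibitem{S} S. Shkoller, {\it Well-posedness and global attractors for liquid
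crystals on Riemannian manifolds}, arXiv preprint, January 2001; Comm. Partial
Differential Equations {\bf 27} (2002), 1103--1137.

\bibitem{T} M.E. Taylor, {\it Partial Differential Equations I, III},
Springer, 1996.

\bibitem{Tem} R. Temam, {\it Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
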